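# Sharp bounds for lifts of affine semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouveia and Wiebe proved that the minimal size of a lift of an affine semigroup equals the nonnegative integer rank of its slack matrix, and that this number is unbounded in dimension two. We determine how large it can be. For normal two-dimensional semigroups of determinant $\Delta$, it is always $O((\log\Delta)^{1/3})$ and almost always $\Omega((\log\Delta)^{1/3})$. The previous lower bound was $\Omega(\log\log\Delta)$, for one family. For all $n\ge d\ge2$, we construct a normal $d$-dimensional semigroup with $n$ generators and no lift of size less than $n$. We also answer the question of Gouveia and Wiebe on Fibonacci semigroups in the negative.

## 1. Introduction

Throughout, $\mathbb N=\{0,1,\dots\}$ and logarithms are binary. For a matrix $M$ over $\mathbb N$, let $\operatorname{rk}_{\mathbb N}M$ be the least inner dimension of a factorization $M=XY$ over $\mathbb N$.

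Let $\Gamma$ be a positive affine semigroup and $\Gamma^*=\operatorname{Hom}(\Gamma,\mathbb N)$. The *slack matrix* $S_\Gamma$ has entries $\langle u,b\rangle$, where $u$ and $b$ run over the minimal generators of $\Gamma$ and $\Gamma^*$. A *lift* is a homomorphism $\iota:\Gamma\to\widetilde\Gamma$ to a positive affine semigroup such that $\iota^*(\widetilde\Gamma^*)=\Gamma^*$. Its *size* is the number of minimal generators of $\widetilde\Gamma$. Write $\operatorname{ls}(\Gamma)$ for the least size of a lift.

### Previous results

The main theorem of Gouveia and Wiebe [GW1, Theorem 4.6] is
$$\operatorname{ls}(\Gamma)=\operatorname{rk}_{\mathbb N}S_\Gamma. \tag{1}$$
They estimate this quantity for the Fibonacci semigroups
$$\Gamma_n^{\rm Fib}=\{(x,y)\in\mathbb Z^2:0\le F_{2n}y\le F_{2n+2}x\},$$
which have $n+3$ generators and determinant $F_{2n+2}$. Their results give
$$\log n-O(1)\le\operatorname{ls}(\Gamma_n^{\rm Fib})\le n+2,$$
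and they ask whether the upper bound is always attained.

To my knowledge, this is the best previous lower bound in dimension two, and for matrices of rank two. It is logarithmic in the size of the matrix and doubly logarithmic in its entries. Earlier, [BKS] gave a rank-two matrix with $\operatorname{rk}_{\mathbb N}=3$. The later paper [GW2] studies how to decide whether $\operatorname{rk}_{\mathbb N}=2$.

### New results

We sharpen (1) by determining the size of its two sides. The *determinant* of a normal positive two-dimensional semigroup is the index, in its lattice, of the sublattice spanned by its two primitive ray generators. Every such semigroup of determinant $\Delta\ge2$ is isomorphic to some
$$\Gamma_{\Delta,q}=\mathbb Z^2\cap\operatorname{cone}\{(0,1),(\Delta,q)\},\qquad 0<q<\Delta,\quad\gcd(q,\Delta)=1.$$

**Theorem A.** There are absolute constants $c,C>0$ such that:

1. $\operatorname{ls}(\Gamma_{\Delta,q})\le C(\log\Delta)^{1/3}$ for all $\Delta\ge2$ and all $q$.
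2. The proportion of $q$ with $\operatorname{ls}(\Gamma_{\Delta,q})\ge c(\log\Delta)^{1/3}$ tends to $1$ as $\Delta\to\infty$.

**Corollary B.** The maximum of $\operatorname{rk}_{\mathbb N}M$ over all rank-two matrices with entries in $\{0,\dots,H\}$ is $\Theta((\log H)^{1/3})$.

In terms of the number of generators, the extremal value is exact.

**Theorem C.** For all $n\ge d\ge2$, there is an explicit normal $d$-dimensional semigroup with $n$ minimal generators and $\operatorname{ls}(\Gamma)=n$. For every $n\ge2$, there is an $n\times n$ matrix of rank two with $\operatorname{rk}_{\mathbb N}=n$.

By contrast, every convex $n$-gon has a polyhedral lift of size $o(n)$ [Sh].

**Theorem D.** We have $\operatorname{ls}(\Gamma_n^{\rm Fib})\le2\lceil\log(n+2)\rceil$, so $\operatorname{ls}(\Gamma_n^{\rm Fib})=\Theta(\log n)$. Moreover, $\operatorname{ls}(\Gamma_n^{\rm Fib})<n+2$ for every $n\ge4$.

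Proposition 1 below also refines (1) by tracking the dimension of the lift. That refinement is a small adaptation of the proof in [GW1]. The main contributions are Theorems A and C.

## 2. Preliminaries

The function $\operatorname{rk}_{\mathbb N}$ is subadditive. It does not increase on passing to a submatrix or on multiplying by a matrix over $\mathbb N$. For an upper bound up to a constant factor, we may therefore split the rows or columns into boundedly many classes and treat each class separately. We write $a^\pm=\max(\pm a,0)$.

**Proposition 1.** A positive affine semigroup $\Gamma$ has a lift of size at most $k$ and dimension at most $e$ if and only if $S_\Gamma=XY$ over $\mathbb N$, with inner dimension at most $k$ and $\operatorname{rank}Y\le e$.

If $\Gamma$ is normal of dimension $d$ and has a lift of size $k$ and dimension $e$, then $\Gamma^*$ has a lift of size at most $k$ and dimension at most $k+d-e$.

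*Proof.* Let $u_i$ and $b_j$ be the minimal generators of $\Gamma$ and $\Gamma^*$. Take a lift of dimension $e$ with generators $w_1,\dots,w_k$. Write $\iota(u_i)=\sum_tX_{it}w_t$ and $b_j=\iota^*\widetilde b_j$, and put $Y_{tj}=\langle w_t,\widetilde b_j\rangle$. Then $S_\Gamma=XY$ and $\operatorname{rank}Y\le e$. The rows of $X$ lie in the preimage of $\operatorname{span}\iota(\Gamma)$ under a surjection $\mathbb R^k\to\mathbb R^e$, so $\operatorname{rank}X\le k+d-e$.

Conversely, if $S_\Gamma=XY$, let $\widetilde\Gamma$ be generated by the rows of $Y$. The map $u\mapsto(\langle u,b_j\rangle)_j$ takes $\Gamma$ into $\widetilde\Gamma$, and the $j$th coordinate pulls back to $b_j$. This is a lift of dimension $\operatorname{rank}Y$.

For normal $\Gamma$, apply this construction to $S_{\Gamma^*}=Y^{\mathsf T}X^{\mathsf T}$. ∎

We use the standard description of normal positive two-dimensional semigroups [CLS, §10.2]. List the minimal generators $u_1,\dots,u_n$ in angular order. Then consecutive generators form a lattice basis, and
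$$u_{i-1}+u_{i+1}=c_iu_i,\qquad c_i\in\mathbb Z_{\ge2}\quad(1<i<n). \tag{2}$$
Every sequence of integers $c_i\ge2$ occurs. By (2), the integer functional equal to $1$ on $u_i$ and $u_{i+1}$ is at least $1$ on every generator. Hence
$$\text{for each minimal generator }u\text{ there is }b\in\Gamma^*\text{ with }\langle u,b\rangle=1. \tag{3}$$

## 3. Proof of Theorem C

Let $u_1=(1,0)$ and $u_2=(0,1)$. Define $u_3,\dots,u_n$ by (2), choosing
$$c_m>m!\,H_m^m+2,\qquad H_m=c_2\cdots c_{m-1},\quad H_2=1.$$
Let $\Gamma$ be the semigroup they generate. Define $b_1\in\Gamma^*$ by $\langle u_1,b_1\rangle=0$ and $\langle u_2,b_1\rangle=1$. For $2\le j\le n$, let $b_j\in\Gamma^*$ equal $1$ on $u_{j-1}$ and $u_j$.

Put $M=(\langle u_i,b_j\rangle)$, and let $M_m$ be its leading $m\times m$ block. By (2), the entries of $M_m$ are at most $H_m$. Since
$$\operatorname{rk}_{\mathbb N}M\le\operatorname{rk}_{\mathbb N}S_\Gamma\le n,$$
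the case $d=2$ follows once we prove $\operatorname{rk}_{\mathbb N}M\ge n$.

Let $M=XY$ over $\mathbb N$, with inner dimension $k$. Let $T_m$ index the rank-one summands that are nonzero on $M_m$. Put
$$X_m=X[1..m,T_m],\qquad Y_m=Y[T_m,1..m],\qquad \rho_m=\operatorname{rank}X_m+\operatorname{rank}Y_m.$$
Then $M_m=X_mY_m$. Every row of $Y_m$ is a nonzero vector over $\mathbb N$, so the entries of $X_m$ are at most $H_m$.

We have $\rho_2=4$, and Sylvester's rank inequality gives $\rho_n\le k+2$. It therefore suffices to prove $\rho_{m+1}>\rho_m$ for $2\le m<n$.

Suppose this fails. Since $X_m,Y_m$ are submatrices of $X_{m+1},Y_{m+1}$, neither rank changes. Thus the first $m$ rows of $X_{m+1}$ span its last row, and the first $m$ columns of $Y_{m+1}$ span its last column. Consequently, for $t\in T_{m+1}$, both factors of the $t$th summand are nonzero in their first $m$ positions. Hence $T_{m+1}=T_m$.

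Choose rows $i_1,\dots,i_r$ forming a basis of the row space of $X_m$, and call the resulting matrix $X'$. For $\lambda\in\mathbb R^r$, put $w(\lambda)=\sum_j\lambda_ju_{i_j}$. Because $T_{m+1}=T_m$,
$$\big(\langle w(\lambda),b_j\rangle\big)_{j\le m+1}=\lambda X'Y_{m+1}. \tag{4}$$
The last row of $X_{m+1}$ is $\lambda^0X'$ for some $\lambda^0$ in the pointed cone $\{\lambda:\lambda X'\ge0\}$. By (4),
$$w(\lambda^0)=u_{m+1}=c_mu_m-u_{m-1}.$$

By Cramer's rule, this cone is generated by integer vectors with entries of absolute value at most $(r-1)!H_m^{r-1}$. For at least one such generator $\lambda$, the coefficient of $u_{m-1}$ in $w(\lambda)$, in the basis $u_{m-1},u_m$, is negative. Thus
$$w(\lambda)=\alpha u_m-\beta u_{m-1},\qquad \alpha,\beta\in\mathbb Z,\quad\beta\ge1.$$
By (4), $0\le\langle w(\lambda),b_{m+1}\rangle=\alpha-(c_m-1)\beta$. Therefore
$$c_m-2\le\alpha-\beta=\langle w(\lambda),b_m\rangle\le r!H_m^r\le m!H_m^m,$$
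a contradiction.

For $d>2$, take the example with $n-d+2$ generators and form $\Gamma\times\mathbb N^{d-2}$. Its slack matrix is $S_\Gamma\oplus I_{d-2}$. A nonnegative rank-one summand cannot meet two diagonal blocks, so the ranks add. ∎

## 4. The lower bound in Theorem A

Counting parameters is a known method for generic polygons [FRT]. Here we show that the zero pattern of certain polynomials in the parameters almost determines the semigroup.

We use the following bound of Heintz (see [RBG]). A list of $m$ real polynomials of degree at most $D$ in $v$ variables has at most $(1+mD)^v$ zero patterns. The *zero pattern* at a point is the set of polynomials in the list that vanish there.

**Lemma 2.** For $k\ge2$, at most $2^{O(k^3)}$ reduced fractions $q/\Delta\in(0,1)$ have all partial quotients at most $2^k$ and satisfy $\operatorname{ls}(\Gamma_{\Delta,q})\le k$.

*Proof.* Write $q/\Delta=[0;a_1,\dots,a_n]$ and $\Gamma=\Gamma_{\Delta,q}$. Put
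$$e_{-1}=(0,1),\qquad e_0=(1,0),\qquad e_i=a_ie_{i-1}+e_{i-2},$$
so that $e_n=(\Delta,q)$. For odd $i$ we have $e_i\in\Gamma$. For even $i$ we have $\det(e_i,\cdot)\in\Gamma^*$.

*Parameters.* Take a factorization of $S_\Gamma$ with inner dimension $k$. By decomposing each element into generators, we obtain maps $f:\Gamma\to\mathbb N^k$ and $g:\Gamma^*\to\mathbb N^k$ with $\langle f(u),g(b)\rangle=\langle u,b\rangle$.

Write $U=\operatorname{span}f(\Gamma)=\ker\Theta$, where $\Theta$ is a real $k\times k$ matrix. Pairing with $g(b)$ and $g(b')$, for two independent $b,b'$, gives a linear map $\Pi:\mathbb R^k\to\mathbb R^2$ with $\Pi f(u)=u$ for all $u$. By linearity,
$$\langle x,g(b)\rangle=\langle\Pi x,b\rangle\qquad(x\in U,\ b\in\Gamma^*). \tag{5}$$
The parameter point $\theta=(\Theta,\Pi)$ has $k^2+2k$ coordinates.

*A fixed list of rational maps.* An extreme ray of $U\cap\mathbb R_+^k$ with support $J$ is spanned, up to sign, by the vector of signed maximal minors of a $(|J|-1)\times|J|$ submatrix of $\Theta$. This gives a fixed list of at most $4^k$ polynomial vectors $\rho(\Theta)$, each of degree at most $k$.

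Let $\mathcal V$ consist of the constant maps $e_{-1},e_0$ and the rational maps
$$\frac{\Pi\rho}{\rho_t},\qquad\frac{\rho_t\Pi\rho'-\rho'_t\Pi\rho}{\det(\Pi\rho',\Pi\rho)}, \tag{6}$$
where $\rho,\rho'$ are in the list and $1\le t\le k$. We omit expressions whose denominator is identically zero. The set $\mathcal V$ depends only on $k$ and has $2^{O(k)}$ elements. The expressions in (6) are unchanged by rescaling $\rho$ or $\rho'$.

Call $i$ *marked* if $e_i=V(\theta)$ for some $V\in\mathcal V$ whose denominator is nonzero at $\theta$.

*Of any two consecutive indices, at least one is marked.* Let $u$ and $w$ be the corresponding vectors of odd and even index, and put $b=\det(w,\cdot)$. Then $\langle u,b\rangle=1$. By integrality, the supports of $f(u)$ and $g(b)$ meet in a single coordinate $t$, where both vectors equal $1$.

Write $f(u)$ as a sum of vectors $\rho$ on extreme rays of $U\cap\mathbb R_+^k$. Their supports lie in that of $f(u)$, so (5) gives
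$$\det(w,\Pi\rho)=\rho_t.$$
If two of the vectors $\Pi\rho$ are independent, then $w$ has the second form in (6). Otherwise all of them are multiples of their sum $u$, and hence $\Pi\rho=\rho_tu$. Some $\rho_t$ is nonzero, so $u$ has the first form in (6).

*Encoding.* List the marked indices as $i_0=-1,\ i_1=0,\ i_2,\dots,i_s$. Choose corresponding maps $V_0,\dots,V_s$, with $V_0,V_1$ constant. Consecutive marked indices differ by at most $2$, and $i_s\ge n-1$.

For $i<j\le l\le i+4$, the relation
$$\det(e_j,e_l)e_i+\det(e_l,e_i)e_j+\det(e_i,e_j)e_l=0 \tag{7}$$
has integer coefficients of absolute value at most $(2^k+1)^3$, and its last coefficient is nonzero.

Consider the following polynomials: all denominators of maps in $\mathcal V$, and the coordinates, with denominators cleared, of all combinations $\alpha V+\alpha'V'+\alpha''V''$ of maps in $\mathcal V$ with integer coefficients in this range. There are $2^{O(k)}$ of them, of degree $O(k)$. They have $2^{O(k^3)}$ zero patterns.

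Encode $q/\Delta$ by the zero pattern at $\theta$, the two maps $V_{s-1},V_s$, and the coefficients of (7) for $(i_{s-1},i_s,n)$. There are $2^{O(k^3)}$ possible codes.

Suppose a second fraction, with parameter point $\theta'$, has the same code. Every $V_j$ chosen for the first fraction is defined at $\theta'$, and the relations (7) between three successive maps $V_j$ also hold at $\theta'$. By induction, $V_j(\theta')=V_j(\theta)$ for all $j$. Thus the last two marked vectors of the two fractions agree. The recorded relation then gives the same final vector $(\Delta,q)$. So the encoding is injective. ∎

*Proof of Theorem A(2).* Fix $\Delta$. If $q/\Delta$ has a partial quotient greater than $K$, then some convergent $p/y$ with $y<\Delta$ satisfies
$$0<|qy-p\Delta|<\frac{\Delta}{Ky}.$$
Fix $y$ and put $\delta=\gcd(y,\Delta)$. As $q$ runs modulo $\Delta$, the residue $qy$ takes each multiple of $\delta$ exactly $\delta$ times. So at most $2\Delta/(Ky)$ values of $q$ satisfy the inequality. Summing over $y$ gives $O(\Delta\log\Delta/K)$ values.

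Take $k=\lfloor c(\log\Delta)^{1/3}\rfloor$ and $K=2^k$, with $c$ so small that the bound in Lemma 2 is at most $\sqrt\Delta$. There are $\varphi(\Delta)\ge\Delta/(1+\log\Delta)$ admissible values of $q$. The proportion with $\operatorname{ls}(\Gamma_{\Delta,q})\le k$ is therefore
$$O\big(2^{-k}\log^2\Delta+\Delta^{-1/2}\log\Delta\big)=o(1).\qquad∎$$

## 5. The upper bound in Theorem A

Put $L=\log\Delta$. We will cut the generators into about $L/h$ windows of logarithmic width $h$. One factorization of size $O(h)$ handles all windows together with their nearby columns. The rest of the matrix costs $O(\sqrt{L/h})$, and the two costs balance at $h=L^{1/3}$.

Sharing rank-one terms between well-separated blocks is an idea used for polygons by Shitov [Sh] and by Kwan, Sauermann and Zhao [KSZ]. We share terms at two levels, and must keep all factors integral.

### 5.1 Coordinates

Choose coordinates in which the primitive ray generators of $\Gamma$ are $(\sqrt\Delta,0)$ and $(0,\sqrt\Delta)$. Then
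$$\Gamma=\Lambda\cap\mathbb R_+^2,\qquad\Gamma^*=\Lambda^*\cap\mathbb R_+^2,$$
where $\Lambda$ has covolume $1$. Both lattices lie between $\sqrt\Delta\,\mathbb Z^2$ and $\Delta^{-1/2}\mathbb Z^2$. Hence every nonzero coordinate of a minimal generator of either semigroup lies in $[\Delta^{-1/2},\Delta^{1/2}]$.

For $s\in\mathbb R$, $u\in\Lambda$ and $b\in\Lambda^*$, put
$$u^s=(2^{-s}u_1,2^su_2),\qquad b^s=(2^sb_1,2^{-s}b_2).$$
This rescaling preserves pairings and determinants. For $v$ in either semigroup, write $|v|_s=v_1^s+v_2^s$. Expanding the product gives
$$|b|_s\,|b|_{s'}\ge2^{|s-s'|}b_1b_2. \tag{8}$$

Call $v$ *$(s,Q)$-balanced* if both coordinates of $v^s$ lie in $[1/Q,Q]$. An *$(s,Q)$-basis* is a lattice basis $v,w$ with $\|v^s\|_\infty,\|w^s\|_\infty\le Q$. Its dual basis is also an $(s,Q)$-basis.

Given a basis $v,w$ of $\Lambda$, let $\xi(u)\in\mathbb Z^2$ be the coordinates of $u$, and let $\eta(b)=(\langle v,b\rangle,\langle w,b\rangle)$. Then $\langle u,b\rangle=\langle\xi(u),\eta(b)\rangle$.

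**Lemma 3.** If $Q\ge2$, every primitive $(s,Q)$-balanced $u\in\Gamma$ belongs to an $(s,Q^4)$-basis contained in $\Gamma$.

*Proof.* Extend $u$ to a basis $u,v$, and write $v^s=\alpha u^s+z$ with $z\perp u^s$. Then $\|z\|_2=1/\|u^s\|_2\le Q$. Add a multiple of $u$ to $v$ so that $Q^2\le\alpha<Q^2+1$. Both coordinates of $v^s$ then lie in $[0,Q^3+2Q]\subseteq[0,Q^4]$. ∎

### 5.2 Two rounding lemmas

The first lemma factors large entries in a way that tolerates perturbations. It also holds with $\Lambda$ and $\Lambda^*$ exchanged.

**Lemma 4.** Let $Q\ge16$ and $r\ge0$, and fix an $(s,Q)$-basis of $\Lambda$. There are a map $f:\mathbb Z^{2+r}\to\mathbb Z^{2r+6}$ and a *linear* map $g:\mathbb Z^{2+r}\times\mathbb Z^2\to\mathbb Z^{2r+6}$ such that
$$\langle f(x),g(y,k)\rangle=\langle x,y\rangle\quad\text{for all }x,y,k,$$
with the following properties.

(a) If $u$ is $(s,Q)$-balanced and $x=(\xi(u),\psi)$ with $\|\psi\|_1\le Q$, then the entries of $f(x)$ lie in $[0,Q^5]$.

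(b) Let $b\in\Gamma^*$ and $\beta=|b|_s$. If $k\in\mathbb N^2$ and
$$\|y-(\eta(b),0)\|_\infty\le Q^{-5}\beta,\qquad |k_i-Q^{-4}b_i^s|\le Q^{-10}\beta\quad(i=1,2),$$
then the entries of $g(y,k)$ lie in $[0,\beta]$.

If $\beta\ge Q^{10}$, the choice $k_i=\lfloor Q^{-4}b_i^s\rfloor$ satisfies the conditions on $k$.

*Proof.* Let the basis be $v,w$. For $i=1,2$, put $\mu_i=Q^4(v_i^s,w_i^s,0,\dots,0)$, and round $\mu_i$ to a nearest integer vector $\lambda_i$. Put $\kappa=k_1+k_2$ and $e=y-k_1\lambda_1-k_2\lambda_2$. Then
$$\langle x,y\rangle=\sum_{i=1}^2\big(\langle x,\lambda_i\rangle-\|x\|_1\big)k_i+\sum_{j=1}^{2+r}\big(x_j^+(\kappa+e_j)+x_j^-(\kappa-e_j)\big).$$
The first factors of these $2r+6$ products define $f$, and the second factors define $g$.

In (a), Cramer's rule gives $|\xi_j(u)|\le2Q^2$, so $\|x\|_1\le5Q^2$. Also $\langle x,\mu_i\rangle=Q^4u_i^s\in[Q^3,Q^5]$. Hence
$$0\le Q^3-\tfrac32\|x\|_1\le\langle x,\lambda_i\rangle-\|x\|_1\le Q^5.$$

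In (b), we have $(\eta(b),0)=\sum_iQ^{-4}b_i^s\mu_i$ and $\|\mu_i\|_\infty\le Q^5$. Therefore
$$\|e\|_\infty\le3Q^{-5}\beta+\kappa/2.$$
Since $|\kappa-Q^{-4}\beta|\le2Q^{-10}\beta$, we have $6Q^{-5}\beta\le\kappa\le\beta/2$. Thus $\|e\|_\infty\le\kappa$, and (b) follows. ∎

Rounding a matrix entry by entry can make its rank large. The next lemma avoids this.

**Lemma 5.** Let $P$ be a positive real matrix of rank one, and let $0<\varepsilon<1$. There is an integer matrix $K$ of rank at most $3$ with
$$|K_{ij}-P_{ij}|\le\varepsilon P_{ij}+128\,\varepsilon^{-3}P_{ij}^{-1/2}.$$

*Proof.* Let $\vartheta\in(1,2)$ be the real root of $x^3-x-1$. It is an algebraic unit, and its two other conjugates have modulus $\vartheta^{-1/2}$. So $T_n=\operatorname{Tr}(\vartheta^n)$ is an integer for every $n\in\mathbb Z$, and $|T_n-\vartheta^n|\le2\vartheta^{-n/2}$.

Write $P_{ij}=a_ic_j\vartheta^{m_i+n_j}$ with $m_i,n_j\in\mathbb Z$ and $a_i,c_j\in[2/\varepsilon,4/\varepsilon]$. Put
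$$K_{ij}=\lfloor a_i\rfloor\lfloor c_j\rfloor T_{m_i+n_j}.$$
This matrix has rank at most $3$. Taking floors contributes an error of at most $\varepsilon P_{ij}$. The other two conjugates contribute at most $2(a_ic_j)^{3/2}P_{ij}^{-1/2}$. ∎

### 5.3 One factorization for all small cones

**Lemma 6.** Let $\ell\ge1$. Let $(X_I,Y_I)$ be a finite family of pairs of sets $X_I\subset\mathbb Z_{>0}\times\mathbb Z$ and $Y_I\subset\mathbb N^2$, with all coordinates of absolute value at most $2^\ell$. Suppose that $\det(x,y)\ge0$ whenever $x\in X_I$ and $y\in Y_I$.

Then there are integers $0\le z_I\le2^{O(\ell)}$ such that the matrix
$$\det(x,y)+(z_I-z_J)^2,$$
with rows $(I,x)$ for $x\in X_I$ and columns $(J,y)$ for $y\in Y_J$, is nonnegative and has $\operatorname{rk}_{\mathbb N}=O(\ell)$. The implied constants are absolute.

*Proof.* We express the Euclidean algorithm for each pair as a short program. The square term will absorb the errors that arise when two programs differ.

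*Programs.* Append a third coordinate $0$ to $x$ and $y$, and put
$$D(x,y)=x_1y_2-x_2y_1+x_3y_3.$$
Let $\mathcal E$ be the finite set of matrices in $GL_3(\mathbb Z)$ with entries in $\{0,\pm1\}$, together with their inverses. We allow the following instructions, each of which acts on $x$ and $y$ separately.

- For $E\in\mathcal E$: replace $x$ by $Ex$ and $y$ by $E'y$, where $E'$ is the unique integer matrix with $D(Ex,E'y)=D(x,y)$ identically.
- $\mathsf A$: replace $x$ by $0$ if $x_1\ge0$, $x_2\le0$ and $x_3=0$.
- $\mathsf B$: replace $y$ by $0$ if $y_1\le0$, $y_2\ge0$ and $y_3=0$.

A sequence of instructions is *valid for $I$* if, for all initial $x\in X_I$ and $y\in Y_I$:

- $y\in\mathbb N^2\times\{0\}$ whenever $\mathsf A$ is executed;
- $x\in\mathbb N^2\times\{0\}$ whenever $\mathsf B$ is executed;
- $x=0$ at the end.

*Shears are short words.* An elementary matrix with off-diagonal entry $a$ is a product of $O(\log(|a|+2))$ elements of $\mathcal E$. This is well known (see [Ri]), and we recall a proof.

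Let $T(v)$ be the identity matrix with its first row replaced by $(1,v)$. Then $T(v)T(v')=T(v+v')$, and conjugation by $1\oplus P$ takes $T(v)$ to $T(vP)$. Write $a>0$ as a sum of distinct Fibonacci numbers. Horner's rule with $P=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ gives a word of the required length for $T(a,a')$, for some $a'$. One more conjugation gives $T(a,a+a')$, and the quotient of these two matrices is $T(0,a)$. Conjugating by signed permutation matrices gives the other cases.

*Each $I$ has a valid program of length $O(\ell)$.* Let
$$\zeta=\max\big(\{0\}\cup\{x_2/x_1:x\in X_I\}\big).$$
Choose the continued fraction $\zeta=[a_0;a_1,\dots,a_{2m}]$ with even last index, and put $\zeta_i=[a_i;a_{i+1},\dots,a_{2m}]$. For $i=0,\dots,2m$, do the following to both vectors.

- If $i$ is even, subtract $a_i$ times the first coordinate from the second, then execute $\mathsf A$.
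- If $i$ is odd, subtract $a_i$ times the second coordinate from the first, then execute $\mathsf B$.

These simultaneous shears preserve $D$, so the words above implement them. By induction, before step $i$ we have
$$\begin{aligned}
&x_1,y_1\ge0,\quad x_2\le\zeta_ix_1,\quad y_2\ge\zeta_iy_1&&(i\text{ even}),\\
&x_2,y_2\ge0,\quad x_1\ge\zeta_ix_2,\quad y_1\le\zeta_iy_2&&(i\text{ odd}).
\end{aligned}$$
Since $\zeta_i\ge a_i$ and $\zeta_{2m}=a_{2m}$, the program is valid. The numerator and denominator of $\zeta$ are at most $2^\ell$, so $\sum_i\log(a_i+2)=O(\ell)$.

Pad all programs with identity instructions to a common length $\ell'=O(\ell)$. The instruction set is finite, so all intermediate coordinates are bounded in absolute value by an integer $K=2^{O(\ell)}$.

*The integers $z_I$.* We use the folding identity for squared distances (compare [Hr]). Encode instructions by distinct sign strings of a fixed length. The program for $I$ becomes a sequence $\epsilon_1,\dots,\epsilon_{\ell''}\in\{\pm1\}$. Define
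$$w_0=1,\qquad w_j=2^j+\epsilon_jw_{j-1},\qquad z_I=2Kw_{\ell''}.$$
Then $1\le w_j<2^{j+1}$. Using primes for the data of $J$,
$$(w_j-w_j')^2=(w_{j-1}-w_{j-1}')^2+4w_{j-1}w_{j-1}'\,\mathbf 1[\epsilon_j\ne\epsilon_j'].$$
Hence
$$(z_I-z_J)^2=16\sum_j(Kw_{j-1})(Kw_{j-1}')\,\mathbf 1[\epsilon_j\ne\epsilon_j'].$$
Let $\pi_t$ be the part of the right side that comes from the signs encoding instruction $t$.

*The factorization.* Run the program for $I$ on $x$ and the program for $J$ on $y$. Let $\delta_t$ be the decrease in $D(x,y)$ at step $t$. Since $x$ ends at $0$, the matrix in the statement is $\sum_{t\le\ell'}(\delta_t+\pi_t)$.

Fix $t$, and partition the rows and the columns according to their $t$th instruction. This gives boundedly many rectangles. It suffices to show that $\delta_t+\pi_t$ has bounded $\operatorname{rk}_{\mathbb N}$ on each.

If the two instructions agree, then $\pi_t=0$. By validity, $\delta_t$ is one of
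$$0,\qquad\mathbf 1[x\text{ is erased}]\,(x_1y_2+|x_2|y_1),\qquad\mathbf 1[y\text{ is erased}]\,(x_1y_2+x_2|y_1|),$$
where $x,y$ denote the states before the step. Each has $\operatorname{rk}_{\mathbb N}\le2$.

If the instructions differ, then $\delta_t$ is a sum of six products $pq$, where $p$ is an integer depending on the row, $q$ is an integer depending on the column, and $|p|,|q|\le K$. Also $\pi_t$ is a sum of at least $16$, and boundedly many, such products $PP'$ with $P,P'\ge K$. Pair each $pq$ with one of these and use
$$PP'+pq=p^+(P'+q)+p^-(P'-q)+(P-|p|)P'.$$
Every factor on the right lies in $\mathbb N$. ∎

### 5.4 Combining windows

We use the following setting, with $S(u,b)=\langle u,b\rangle$.

Let $h\ge8$ and $Q=2^{4h}$. Let $B\subset\Gamma^*$ be a finite set of columns with $b_1b_2\ge1/Q$. Let $A\subset\Gamma$ be a finite set of rows, partitioned into nonempty *windows* $A_I$ with *centres* $\sigma_I$. Assume:

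- The centres lie in an interval of length $L+h$ and are at least $1000h$ apart.
- Every row in $A_I$ is $(\sigma_I,2^h)$-balanced.
- Each window has a chosen $(\sigma_I,Q)$-basis.

Write $\xi(u)$ for the coordinates of $u$ in the basis of its own window, and $\eta_I(b)$ for the pairings of $b$ with the basis of window $I$.

Say that $b$ is *near* $I$ if $|b|_{\sigma_I}<Q^{104}$. By (8), each column is near at most one window. Given integers $z_I$, define, for $u\in A_I$,
$$G(u,b)=\begin{cases}\langle\xi(u),\eta_J(b)\rangle+(z_I-z_J)^2,&b\text{ is near }J,\\0,&b\text{ is near no window}.\end{cases}$$

**Proposition 7.** Suppose $|z_I|\le Q^{c_0}$, and $G$ is nonnegative with $\operatorname{rk}_{\mathbb N}G\le\rho$. Then
$$\operatorname{rk}_{\mathbb N}S[A,B]=O\big(\rho+1+\sqrt{L/h}\big),$$
where the implied constant depends only on $c_0$.

*Proof.* Split the windows into boundedly many classes, so that within a class the centres are at least $C_1h$ apart. Here $C_1$ is large in terms of $c_0$. Work with one class, and let "near" and $G$ refer to the windows of that class only. This does not increase $\operatorname{rk}_{\mathbb N}G$.

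**Step 1.** We construct vectors $f(u),g_I(b)\in\mathbb N^8$ with
$$S(u,b)=G(u,b)+\langle f(u),g_I(b)\rangle\qquad(u\in A_I,\ b\in B), \tag{9}$$
and with $\|f(u)\|_\infty\le Q^5$ and $\|g_I(b)\|_\infty\le|b|_{\sigma_I}$. In addition, all coordinates of all $g_I$, and all rows of $G$, will lie in a single space $\mathcal F$ of functions on $B$ of dimension at most $21$.

Write $\beta=|b|_{\sigma_I}$. For $i=1,2$, consider the matrix
$$P_i(I,b)=Q^{-4}b_i^{\sigma_I}+\tfrac12Q^{-10}\beta.$$
It is a combination of the two positive rank-one matrices $b_1^{\sigma_I}$ and $b_2^{\sigma_I}$, with coefficients at least $Q^{-11}$. Since $b_j^{\sigma_I}\ge1/(Q\beta)$, each of the two summands is at least $Q^{-12}/\beta$.

Apply Lemma 5 to both summands with $\varepsilon=Q^{-11}$. This gives integer matrices $K_i$ of rank at most $6$ with
$$|K_i(I,b)-P_i(I,b)|\le Q^{-11}\beta+Q^{41}\beta^{1/2}.$$
Consequently,
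$$\begin{aligned}
|K_i(I,b)-P_i(I,b)|&\le\tfrac18Q^{-10}\beta&&\text{if }b\text{ is not near }I,\\
|K_i(I,b)|&\le Q^{104}&&\text{if }b\text{ is near }I.
\end{aligned} \tag{10}$$

If $b$ is near no window, put
$$y=(\eta_I(b),0),\qquad k_i=K_i(I,b).$$
If $b$ is near $J$, put
$$y=\big(\eta_I(b)-\eta_J(b),\,-(z_I-z_J)^2\big),\qquad k_i=K_i(I,b)-K_i(J,b).$$
In both cases, $\langle(\xi(u),1),y\rangle=(S-G)(u,b)$ for $u\in A_I$.

Take the maps of Lemma 4 for window $I$, with $r=1$. Let $f(u)$ and $g_I(b)$ be their values at $(\xi(u),1)$ and $(y,k)$. Then (9) holds, and $f(u)$ has the stated properties.

If $b$ is near $I$, then $y=0$ and $k=0$, so $g_I(b)=0$. If $b$ is near no window, then (10) gives the hypotheses of Lemma 4(b), including $k_i\ge0$.

Suppose finally that $b$ is near $J\ne I$. By (8), $\beta\ge2^{C_1h}Q^{-105}$. Also $\|\eta_J(b)\|_\infty\le Q^{105}$ and $(z_I-z_J)^2\le4Q^{2c_0}$. For $C_1$ large enough, therefore,
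$$\|y-(\eta_I(b),0)\|_\infty\le Q^{-5}\beta,\qquad |K_i(J,b)|\le\tfrac18Q^{-10}\beta.$$
By (10),
$$\tfrac14Q^{-10}\beta\le k_i-Q^{-4}b_i^{\sigma_I}\le\tfrac34Q^{-10}\beta.$$
So $k_i\ge0$, and Lemma 4(b) applies again.

Write $J(b)$ for the window near $b$, when there is one. Let $\mathcal F$ be spanned by:

- the two functions $b_1,b_2$;
- the rows of $K_1$ and $K_2$, which span a space of dimension at most $12$;
- the seven functions $1$, $z_{J(b)}$, $z_{J(b)}^2$, $K_1(J(b),b)$, $K_2(J(b),b)$ and the two coordinates of $\eta_{J(b)}(b)$, each set to zero where $J(b)$ is undefined.

This space contains the rows of $G$. For fixed $I$, it contains every coordinate of $y$ and $k$. Since $g$ is linear, it contains every coordinate of $g_I$. This completes Step 1.

**Step 2.** Put $m=\lceil\sqrt{L/h}\rceil$, $W=mh$ and $R=2^{4W}\ge Q$. Group the windows according to the interval $[jW,(j+1)W)$ containing their centre. There are $O(m)$ nonempty groups, each with at most $m$ windows.

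Let $\tau_p$ be the centre of the first window of group $p$. The basis of that window is a $(\tau_p,R)$-basis, and all rows of the group are $(\tau_p,R)$-balanced.

Split the groups into boundedly many classes, keeping $G,f,g_I$ unchanged. We may then assume $|\tau_p-\tau_{p'}|\ge C_2W$ for $p\ne p'$, where the constant $C_2$ is chosen last. Put
$$B_p=\{b\in B:|b|_{\tau_p}<R^{10}\}.$$
By (8), these sets are disjoint when $C_2$ is large.

For the columns outside $\bigcup_pB_p$, apply Lemma 4 to each group with parameter $R$ and $r=0$. This costs six terms per group, so $O(m)$ in total.

For the remaining columns, let $I(p,j)$ denote the $j$th window of group $p$. If $u$ lies in the $j$th window of its own group and $b\in B_p$, define
$$Z(u,b)=G(u,b)+\langle f(u),g_{I(p,j)}(b)\rangle.$$
Omit the second term if group $p$ has fewer than $j$ windows. Eight rank-one terms suffice for each value of $j$, so
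$$\operatorname{rk}_{\mathbb N}Z\le\rho+8m.$$
By (9), $Z(u,b)=S(u,b)$ when $u$ is in group $p$ and $b\in B_p$. It remains to show that, for each $p$, the matrix $S-Z$ on the rows outside group $p$ and the columns $B_p$ is nonnegative and has bounded $\operatorname{rk}_{\mathbb N}$.

The rows of $Z[A,B_p]$ are restrictions of functions in $\mathcal F$, so this matrix has rank $r\le21$. Its entries are at most $H=R^{O(1)}$, with an exponent depending only on $c_0$. Indeed, $G\le Q^{O(1)}$, the entries of $f$ are at most $Q^5$, and those of $g_{I(p,j)}(b)$ are at most $2^WR^{10}$.

Choose $r$ independent columns of $Z[A,B_p]$. By Hermite normal form, the lattice generated by all its columns has a basis consisting of combinations of the chosen columns with coefficients in $[0,1]$. These basis vectors have entries at most $rH$. By Cramer's rule, the coordinates of any column in this basis have absolute value at most $r!(rH)^r$. Hence
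$$Z(u,b)=\langle\gamma(u),\psi(b)\rangle,\qquad\gamma(u),\psi(b)\in\mathbb Z^r,$$
with $\|\gamma(u)\|_\infty,\|\psi(b)\|_1\le\widehat R:=R^{c_1}$. Here $c_1\ge11$ depends only on $c_0$.

Every $b\in B_p$ is $(\tau_p,\widehat R)$-balanced, because $b_1b_2\ge1/Q$ and $|b|_{\tau_p}<R^{10}$. For $C_2$ large in terms of $c_1$, every row $u$ outside group $p$ satisfies
$$|u|_{\tau_p}\ge2^{C_2W}/R\ge\widehat R^{10}.$$

Apply Lemma 4 with parameter $\widehat R$ and with the lattices exchanged, using the dual of the basis of the first window of group $p$. Append $\psi(b)$ to the coordinates of $b$, and append $-\gamma(u)$ to the pairings of $u$ with this dual basis. The resulting inner product is $(S-Z)(u,b)$. The perturbation is at most $\widehat R\le\widehat R^{-5}|u|_{\tau_p}$, so both (a) and (b) apply. We obtain a factorization over $\mathbb N$ of size at most $2r+6\le48$.

Summing over the $O(m)$ groups completes the proof. ∎

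### 5.5 Proof of Theorem A(1)

Discard the two rows and two columns of $S_\Gamma$ that lie on the axes, at a cost of four terms.

Put $h_0=\max(8,L^{1/3})$. The *level* of a remaining generator $v$ is the least $h\in\{h_0,2h_0,4h_0,\dots\}$ with $|\log(v_1v_2)|\le h$. Every level above $h_0$ that occurs is less than $2L$.

The matrix is partitioned into the blocks
$$(\text{rows of level }h)\times(\text{columns of level}\le h),\qquad(\text{rows of level}<h)\times(\text{columns of level }h).$$
By the symmetry between $\Gamma$ and $\Gamma^*$, it suffices to bound blocks of the first kind. Their columns satisfy $b_1b_2\ge2^{-h}\ge1/Q$.

Put $t(u)=\frac12\log(u_1/u_2)\in[-L/2,L/2]$. Form windows according to the interval $[jh/4,(j+1)h/4)$ containing $t(u)$, with centre $\sigma=jh/4$. Since
$$u^\sigma=\sqrt{u_1u_2}\,\big(2^{t(u)-\sigma},2^{\sigma-t(u)}\big),$$
each row is $(\sigma,2^h)$-balanced. Split the windows according to $j\bmod4000$. Once bases are chosen, we are in the setting of §5.4.

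**Level $h_0$.** Use Lemma 3 to choose a basis contained in $\Gamma$ for each window. Then $\eta_I(b)\in\mathbb N^2$, and every $\xi(u)$ has a positive coordinate. After splitting the rows into two classes and reordering the bases, we may assume $\xi_1(u)>0$.

Apply Lemma 6 to
$$X_I=\{(\xi_1(u),-\xi_2(u)):u\in A_I\},\qquad Y_I=\{(\eta_I(b)_2,\eta_I(b)_1):b\text{ near }I\}.$$
The determinant of two such vectors is $\langle\xi,\eta\rangle$, and all coordinates have absolute value at most $Q^{105}=2^{420h_0}$. So Proposition 7 applies with an absolute constant $c_0$ and $\rho=O(h_0)$. This level costs $O(h_0+\sqrt{L/h_0})$.

**Levels $h>h_0$.** Split the rows into those with $u_1u_2<2^{-h/2}$ and those with $u_1u_2>2^{h/2}$.

If $u,u'$ are of the first kind and lie in the same window, then
$$|\det(u,u')|\le\max(u_1u_2',u_2u_1')<2^{-h/2+h/4}<1.$$
The determinant is an integer and both vectors are primitive, so $u=u'$.

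If $u,u'$ are of the second kind and lie in the same window, use (3) to choose $b,b'\in\Gamma^*$ with $\langle u,b\rangle=\langle u',b'\rangle=1$. Then $b_i\le1/u_i$ and $b_i'\le1/u_i'$, so
$$|\det(b,b')|\le\max\Big(\frac1{u_1u_2'},\frac1{u_2u_1'}\Big)<1.$$
Both $b$ and $b'$ are primitive, so $b=b'$. Thus the whole window lies on a line $\langle\cdot,b\rangle=1$.

For a window with one row, use the basis from Lemma 3 containing that row. For any other window, let $p,p'$ be its extreme rows on this line, and let $v$ be the primitive lattice vector pointing from $p$ to $p'$. Both $(p,v)$ and $(p',-v)$ are $(\sigma,Q)$-bases, and every row of the window has nonnegative coordinates in both. Every column pairs nonnegatively with both vectors of at least one of these bases.

Each column is near at most one window. We can therefore split the columns into two classes, using the first bases for one class and the second bases for the other, so that $\eta_J(b)\in\mathbb N^2$ whenever $b$ is near $J$. With all $z_I=0$, we then have $\operatorname{rk}_{\mathbb N}G\le2$. By Proposition 7 and $h<2L$, this level costs $O(\sqrt{L/h})$.

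Summing over all levels,
$$\operatorname{ls}(\Gamma)=O\Big(h_0+\sum_{j\ge0}\sqrt{L/(2^jh_0)}\Big)=O(L^{1/3}).\qquad∎$$

### 5.6 Proof of Corollary B

Let $M$ have rank two and entries in $\{0,\dots,H\}$. The nonnegative integer vectors in its row space form a normal two-dimensional semigroup $\Gamma$. The rows of $M$ lie in $\Gamma$, and the coordinate functionals lie in $\Gamma^*$. Hence $\operatorname{rk}_{\mathbb N}M\le\operatorname{rk}_{\mathbb N}S_\Gamma$.

The semigroups $\Gamma$ and $\Gamma^*$ have the same determinant $\Delta$. Choose two independent rows of $M$, and two coordinate functionals spanning the extreme rays of the dual cone. The corresponding minor of $M$ is a nonzero multiple of $\Delta$, so $\Delta\le H^2$. Theorem A(1) gives the upper bound, the case $\Delta=1$ being trivial.

By §5.1, the entries of $S_{\Gamma_{\Delta,q}}$ are at most $2\Delta$. Theorem A(2) with $\Delta=\lfloor H/2\rfloor$ gives the lower bound. ∎

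## 6. Proof of Theorem D

We use an integral version of the folding construction for regular polygons [BN, FRT].

Let $\Phi(N)$ be the largest value of $\operatorname{rk}_{\mathbb N}$ among matrices over $\mathbb N$ with $N$ columns whose rows satisfy
$$r_{j-1}+r_{j+1}=3r_j\qquad(1<j<N). \tag{11}$$
The minimal generators of $(\Gamma_n^{\rm Fib})^*$ are $(F_{2l+2},-F_{2l})$ for $-1\le l\le n$ [GW1, §5.1]. These vectors satisfy (11), so $\operatorname{ls}(\Gamma_n^{\rm Fib})\le\Phi(n+2)$.

We claim that
$$\Phi(N)\le\Phi(\lceil N/2\rceil)+2.$$
For any row $r$, the sequence $r_j-r_{N+1-j}$ is an antisymmetric integer solution of (11). It therefore equals $a\phi$, where $a\in\mathbb Z$ and $\phi$ is a fixed antisymmetric solution. To the right of the centre, $\phi$ takes the values $1,3,8,\dots$ if $N$ is odd, and $1,4,11,\dots$ if $N$ is even.

Put $r_j'=\min(r_j,r_{N+1-j})$. Then
$$r=r'+a^+\phi^++a^-\phi^-.$$
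The row $r'$ is symmetric. Its first $\lceil N/2\rceil$ entries agree with those of $r$ or of the reversal of $r$, so they satisfy (11). This proves the claim.

Since $\Phi(N)\le N$, iteration gives $\Phi(N)\le2\lceil\log N\rceil$ for $N\ge2$. Together with the lower bound of [GW1], this gives $\operatorname{ls}(\Gamma_n^{\rm Fib})=\Theta(\log n)$. A single application of the claim gives
$$\operatorname{ls}(\Gamma_n^{\rm Fib})\le\lceil n/2\rceil+3<n+2\qquad(n\ge4).\qquad∎$$

**Remark.** A computation reported in [GW1] gives the value $6$ for $n=4$, whereas the bound above is $5$. Our bound can be checked by hand. Up to reversal, the rows of the slack matrix are
$$(0,1,3,8,21,55),\quad(1,1,2,5,13,34),\quad(2,1,1,2,5,13),\quad(5,2,1,1,2,5).$$
These rows and their reversals are nonnegative integer combinations of the five vectors
$$(1,0,0,0,0,1),\quad(0,1,0,0,1,0),\quad(0,0,1,1,0,0),\quad(0,0,0,1,4,11),\quad(11,4,1,0,0,0).$$
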